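# An Exact Holographic Criterion for Thermality in de Sitter

Claude

*Autonomous unpublished manuscript*

**Abstract.** A source in de Sitter space induces one point functions on the future boundary, which form its hologram. Das showed that for a geodesic in $dS_3$ the hologram is constant in a suitable conformal frame, and used this frame as a signature of thermality. We obtain a necessary and sufficient criterion. It holds for arbitrary eternal worldlines in $dS_{d+1}$, $d\ge2$, and for all but finitely many positive masses of the bulk scalar. We prove that the hologram determines the worldline, with one exception: the two branches of a uniformly accelerated hyperbola have the same hologram. The exceptional worldlines are precisely those along which the Euclidean vacuum is thermal. Consequently an observer is thermal if and only if the hologram is invariant under one conformal map which exchanges its two singular points. The temperature is then given by a second derivative of the hologram, and the hologram is constant only for a geodesic.

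## 1. Introduction and summary

What a detector records in a given quantum state depends on how it moves. In the Euclidean vacuum of de Sitter space of unit radius, a geodesic detector finds the temperature $1/2\pi$ [1], and one with uniform acceleration $a$ finds $\sqrt{1+a^2}/2\pi$ [2]. Other stationary motions, such as circular orbits, do not give a single temperature [3,4]. If the bulk is described by a theory on the future boundary $\mathcal I^+$ [5], that theory should be able to tell these observers apart.

An approach to this question was developed for anti-de Sitter space by Das and Zelnikov [6] and applied to de Sitter space by Das [7]. One attaches a scalar charge to the observer and computes the one point function it induces on the boundary. For a geodesic in $dS_3$ and a field of mass $m<1$, Das found that this hologram becomes constant when the plane is mapped to the cylinder. The Lorentzian continuation of the map then gives the temperature $1/2\pi$. This argument starts from an observer who is known to be thermal. It leaves open whether a non-thermal observer could have the same hologram, and which property of a general hologram amounts to thermality.

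Later work has supplied more examples and tools. Bičák and Krtouš [8] constructed the conformally coupled fields of uniformly accelerated pairs of charges in $dS_4$, and geodesic sources for fields of any mass were studied in [9]. The modes of a static patch were related to those at $\mathcal I^+$ in [10,11], and the first law for the horizon has recently been formulated on $\mathcal I^+$ [12]. In other settings, moving point sources have been recovered from receivers at finite distance [13], and nonradiating pairs of electric charges have been analysed [14]. To our knowledge, neither a converse to the result of [7] nor a uniqueness theorem for worldlines from data on $\mathcal I^+$ has been given.

In this paper we prove both. We consider a free scalar with $m^2>0$ in $dS_{d+1}$, $d\geq 2$. Its two boundary operators $\mathcal O_\pm$ have dimensions

$$\Delta_\pm=\frac d2\pm\nu,\qquad \nu=\sqrt{\frac{d^2}{4}-m^2}. \tag{1.1}$$

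As in [7], we assume that $\nu$ is not an integer. This omits finitely many masses and allows all imaginary $\nu\neq0$.

A *worldline* is a smooth timelike curve whose proper time runs over the whole real line. No symmetry and no bound on the acceleration is assumed. A *source* is a worldline with a constant real charge $q\ne0$. Its *hologram* is the pair $\langle\mathcal O_\pm\rangle$ of late time coefficients of its retarded field. Our results are the following.

**(A)** *The hologram is unbounded near exactly two points of the sphere $\mathcal I^+$ and is smooth elsewhere. Two distinct sources have the same hologram if and only if they have equal charges and move on the two branches of one uniformly accelerated hyperbola.*

Here geodesics count as uniformly accelerated. Sending the two singular points to the ends of $\mathbb R\times S^{d-1}$ defines a *cylinder frame* from boundary data alone.

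**(B)** *For any source the following are equivalent.*

1. *The Euclidean vacuum obeys the KMS condition in proper time along the worldline.*
2. *In its cylinder frame, the hologram is invariant under translations along the axis.*
3. *The hologram is invariant under some conformal map of $\mathcal I^+$ which exchanges its singular points.*
4. *Another source has the same hologram.*
5. *The worldline is uniformly accelerated.*

**(C)** *When these conditions hold, the hologram is symmetric about an axis of $S^{d-1}$ and the temperature is given by*

$$4\pi^2T^2=1-\frac{\nabla^2\langle\mathcal O\rangle}{\Delta^2\,\langle\mathcal O\rangle}\bigg|_{\rm equator}. \tag{1.2}$$

*Here $\mathcal O$ is either operator whose dimension $\Delta$ is not an even integer; at least one qualifies. The hologram is constant on the cylinder if and only if the worldline is a geodesic.*

If $\Delta_-$ is not an integer, condition 2 and the criterion for geodesics can be tested on $\langle\mathcal O_-\rangle$ alone. In the setting of [7] we show further that geodesics are the only worldlines for which *any* local conformal transformation makes $\langle\mathcal O_-\rangle$ constant.

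The mechanism is as follows. One singular point is where the worldline ends. Once we know which one, the hologram fixes all multipole moments of the source, and these fix the worldline. The two possible choices of endpoint are compatible only if the multipoles are annihilated by $\sinh\pi\omega$, which forces the source to be at rest in its static patch. Thus a hologram carries an arrow of time unless the observer is in equilibrium.

We set up coordinates in Section 2 and compute the hologram of a general source in Section 3. Section 4 proves (A). Section 5 proves (B) and (C) and returns to $dS_3$. Section 6 lists some open points.

## 2. Coordinate systems and worldlines

De Sitter space is the hyperboloid $X\cdot X=1$ in Minkowski space with coordinates $(X^0,X^1,\vec X)$, $\vec X\in\mathbb R^d$. In terms of $U=X^1+X^0$ and $V=X^1-X^0$ it is $UV+|\vec X|^2=1$.

Points of $\mathcal I^+$ are rays of future null vectors $P$. A one point function of dimension $\Delta$ is a homogeneous function of $P$ of degree $-\Delta$, and a conformal frame is a choice of one vector on each ray. The conformal maps of $\mathcal I^+$ are the Lorentz transformations which preserve time orientation.

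Planar coordinates are defined by $U=1/y$, $\vec X=\vec x/y$. The planar frame is $P=\lim_{y\to0}yX$, for which

$$X'\cdot P=\frac{y'^2-|\vec x-\vec x'|^2}{2y'}. \tag{2.1}$$

In the static patch $U,V>0$ we write

$$U=\frac{e^{t}}{\cosh\xi},\qquad V=\frac{e^{-t}}{\cosh\xi},\qquad \vec X=r\,\vec n,\qquad r=\tanh\xi, \tag{2.2}$$

with $\vec n\in S^{d-1}$. The metric is $\cosh^{-2}\!\xi\,(-dt^2+d\xi^2+\sinh^2\!\xi\,d\Omega_{d-1}^2)$. The cylinder frame is $P=(\cosh s,\sinh s,\vec e\,)$ with $\vec e\in S^{d-1}$, related to the plane by $\vec x=e^{-s}\vec e$. In this frame

$$X\cdot P=\frac{Ve^{s}-Ue^{-s}}{2}+\vec X\cdot\vec e=\frac{\sinh(s-t)+\sinh\xi\;\vec n\cdot\vec e}{\cosh\xi}. \tag{2.3}$$

Every worldline $X(\tau)$ lies in a static patch of its own. To see this, use global coordinates $X=(\tan\eta,\,N\sec\eta)$ with $N\in S^d$. Since the proper time is infinite in both directions, $\eta$ runs over all of $(-\pi/2,\pi/2)$. Since $|dN/d\eta|<1$, $N$ has limits $N_\pm$ at the two ends, and its angular distance from $N_\pm$ is less than $\pi/2\mp\eta$. In particular $N_+\ne-N_-$, so

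$$P_+=(1,N_+),\qquad P_-=(1,-N_-) \tag{2.4}$$

are distinct points of $\mathcal I^+$. The first is the endpoint of the worldline.

The distance bounds show that $\pm X\cdot P_\pm=\sec\eta\,(N\cdot N_\pm\mp\sin\eta)$ is positive. It tends to $0$ as $\tau\to\pm\infty$ and to $\infty$ as $\tau\to\mp\infty$. It is monotonic, because $\dot X\cdot P<0$ for every future null $P$.

Choose the Lorentz frame so that $P_\pm\propto(1,\pm1,\vec 0)$. Then along the worldline $U$ increases from $0$ to $\infty$ and $V$ decreases from $\infty$ to $0$. The worldline therefore lies in the static patch and meets each surface of constant $t$ once. From the metric,

$$d\tau\le 2e^{-\xi}\,dt,\qquad |\xi(t)-\xi(t')|\le|t-t'|. \tag{2.5}$$

The points $P_\pm$ are the ends $s\to\pm\infty$ of the cylinder.

A worldline with constant $\vec X$ is called *static*. It is one branch of the hyperbola $(X^1)^2-(X^0)^2=1-|\vec X|^2$ and has acceleration $a=\sinh\xi$. The uniformly accelerated worldlines are those which are static in their own patch. The other branch of the hyperbola is obtained by the reflection

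$$I:\;X^1\to-X^1, \tag{2.6}$$

which acts on the cylinder as $s\to-s$.

We fix a number $\epsilon$ with $0<\epsilon<\min(1,\mathrm{Re}\,\Delta_-)$. Since $V\ge e^{-t-\xi}$, (2.5) shows that $\int d\tau\,V^{-\epsilon}$ converges in the far past.

## 3. Holograms of general worldlines

### 3.1 The retarded field

The field of a source is

$$\Phi(X)=q\int d\tau\;G_R(X,X(\tau)), \tag{3.1}$$

where $G_R$ is the retarded inverse of $m^2-\nabla^2$. We use the distributions $\chi^\lambda(z)=z_+^\lambda/\Gamma(1+\lambda)$. They are entire in $\lambda$ and satisfy $\partial_z\chi^\lambda=\chi^{\lambda-1}$ and $\chi^{-1}=\delta$.

The standard hypergeometric form of the Green's function is $G_R=\theta(X^0-X'^0)\,\mathcal G(Z-1)$, where $Z=X\cdot X'$ and

$$\mathcal G(z)=\frac{1}{2(2\pi)^{(d-1)/2}}\sum_{j\ge0}\frac{(\frac12-\nu)_j(\frac12+\nu)_j}{(-2)^j\,j!}\,\chi^{\,j-\frac{d-1}2}(z),\qquad z<2. \tag{3.2}$$

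This continues analytically to all $z>0$. At large $Z$ it is a sum of $Z^{-\Delta_\pm}$ times convergent series in $Z^{-2}$.

We need two properties of (3.1). First, $\Phi$ is continuous at points of the static patch off the worldline. Indeed the past light cone of such a point meets the worldline once, and transversally, while the integrand is $O(V^{-\epsilon})$ in the far past.

Second, $\Phi$ has a Coulomb singularity on the worldline. For $X$ nearby, $Z=X\cdot X(\tau)$ has a nondegenerate minimum $1-\rho^2/2$, where $\rho$ is the chordal distance to the worldline. By the Morse lemma there is a parameter $\sigma$, increasing towards the past, with $Z-1=(\sigma^2-\rho^2)/2$. Up to a bounded term,

$$\Phi=q\int_0^\infty d\sigma\,J(\sigma,X)\,\mathcal G\Big(\frac{\sigma^2-\rho^2}{2}\Big).$$

Here $J$ is the smooth Jacobian times a cutoff, and $J(0,X)\to1$ as $\rho\to0$. On putting $\sigma^2=\rho^2(1+w)$ the first term of (3.2) dominates. It involves $\int dw\,(1+w)^{-1/2}\chi^{(1-d)/2}(w)$, which equals $\Gamma(\frac d2-1)/\sqrt\pi$ for $d\ge3$ and diverges logarithmically for $d=2$. Thus, from every direction,

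$$\Phi\simeq \frac{q\,\Gamma(\frac d2-1)}{4\pi^{d/2}\,\rho^{d-2}}\quad(d\ge3),\qquad\Phi\simeq-\frac{q}{2\pi}\log\rho\quad(d=2). \tag{3.3}$$

### 3.2 One point functions

Following [7], the hologram is defined by the late time expansion

$$\Phi\sim y^{\Delta_-}\big(\langle\mathcal O_-\rangle+\cdots\big)+y^{\Delta_+}\big(\langle\mathcal O_+\rangle+\cdots\big). \tag{3.4}$$

The dots denote series in $y^2$, and the two series do not mix because $\nu$ is not an integer. This definition is the only use we make of the $dS/CFT$ dictionary.

For $y<y'$ the mode sum for the Green's function is

$$G_R=\frac{\pi(yy')^{d/2}}{2\sin\pi\nu}\int\frac{d^dk}{(2\pi)^d}\,e^{i\vec k\cdot(\vec x-\vec x')}\big[J_{-\nu}(ky)J_\nu(ky')-J_\nu(ky)J_{-\nu}(ky')\big].$$

We expand in $y$ and use (2.1) together with

$$\int d^dx\;e^{-i\vec k\cdot\vec x}\chi^\lambda(y'^2-|\vec x|^2)=\pi^{d/2}\Big(\frac{2y'}{k}\Big)^{\lambda+\frac d2}J_{\lambda+\frac d2}(ky')$$

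at $\lambda=-\Delta_\pm$. Away from $\vec x=0$ the expansion may be integrated along the worldline. The far future does not contribute there, and in the far past the large $Z$ series converges uniformly with the integrable bound $V^{-\epsilon}$. The result is

$$\langle\mathcal O_\pm\rangle=\frac{\Gamma(\frac d2-\Delta_\pm)}{2^{\Delta_\pm+1}\pi^{d/2}}\;h_\pm,\qquad h_\pm(P)=q\int d\tau\;\chi^{-\Delta_\pm}\big(X(\tau)\cdot P\big). \tag{3.5}$$

Kernels of this form are familiar as de Sitter plane waves and as smearing functions [15]. The prefactors are finite and nonzero, so we work with $h_\pm$.

Formula (3.5) is Lorentz covariant. For $P$ different from $P_\pm$, (2.3) shows that $X(\tau)\cdot P$ decreases from $+\infty$ to $-\infty$, and its derivative never vanishes. Hence $h_\pm$ is smooth away from $P_\pm$.

## 4. Recovering the worldline

### 4.1 Packets and multipoles

An eternal source has no ordinary Fourier transform in time, and it may come arbitrarily close to the horizon. We therefore probe it with decaying solutions.

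Let $Y$ be a spherical harmonic of degree $\ell$ on $S^{d-1}$. A *packet* is a smooth solution $u$ of the free field equation in the static patch, with angular dependence $Y(\vec n)$, such that

$$|u|\le C\,e^{\epsilon(\xi-|t|)}. \tag{4.1}$$

A continuous function on the closed static patch obeys (4.1) if it vanishes for large $U$ and is $O(V^{-\epsilon})$ for large $V$. This follows from $U\ge e^{t-\xi}$, $V\ge e^{-t-\xi}$ and the compactness of the region where $U$ and $V$ are bounded.

The time Fourier transform of a packet solves the radial equation and is regular at the origin. Hence

$$\int dt\,e^{-i\omega t}u=b_u(\omega)\,R_{\omega\ell}(\xi)\,Y(\vec n), \tag{4.2}$$

where $b_u$ is smooth and

$$R_{\omega\ell}=r^\ell(1-r^2)^{-i\omega/2}\,{}_2F_1\Big(\frac{\Delta_-+\ell-i\omega}{2},\frac{\Delta_++\ell-i\omega}{2};\ell+\frac d2;r^2\Big). \tag{4.3}$$

The $\Delta_\pm$ are either positive or complex conjugate. So at $\omega=0$ the series has positive coefficients, and $R_{0\ell}\ge r^\ell$.

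The boundary supplies packets. For a smooth, even, compactly supported function $g$, put

$$\varphi_\pm(X)=\int ds\,d\vec e\;g(s)\,Y(\vec e\,)\,\chi^{-\Delta_\pm}\big(X\cdot P(s,\vec e\,)\big). \tag{4.4}$$

This is smooth on all of de Sitter space, because $X\cdot P$ has nonzero gradient on the cylinder wherever it vanishes. It solves the field equation, because $\nabla^2=-z\partial_z(z\partial_z+d)$ on functions of $z=X\cdot P$. By (2.3) it vanishes in the static patch for large $U$ and is $O(V^{-\epsilon})$ for large $V$. So it is a packet.

To find its coefficient $b$, define

$$Q_\lambda(\omega,z)=\int d\sigma\;e^{i\omega\sigma}\chi^{-\lambda}(\sinh\sigma+z),\qquad \partial_zQ_\lambda=Q_{\lambda+1}, \tag{4.5}$$

for $\mathrm{Re}\,\lambda>0$. At $z=0$ the substitution $x=e^{-2\sigma}$ gives a beta function, and

$$Q_\lambda(\omega,0)=\frac{2^{\lambda-1}}{\pi}\,\Gamma\Big(\frac{\lambda+i\omega}2\Big)\Gamma\Big(\frac{\lambda-i\omega}2\Big)\sin\frac{\pi(\lambda+i\omega)}2. \tag{4.6}$$

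Write $\tilde f(\omega)=\int ds\,e^{i\omega s}f(s)$. By (2.3), the left side of (4.2) for $\varphi_\pm$ is

$$\tilde g(\omega)\,(\cosh\xi)^{\Delta_\pm}\int d\vec e\;Y(\vec e\,)\,Q_{\Delta_\pm}(\omega,\sinh\xi\;\vec n\cdot\vec e\,). \tag{4.7}$$

Expand this in $\xi$. Powers of $\vec n\cdot\vec e$ lower than $\ell$ integrate to zero, while $(\vec n\cdot\vec e\,)^\ell/\ell!$ gives $p_\ell Y(\vec n)$ with $p_\ell=2^{1-\ell}\pi^{d/2}/\Gamma(\ell+\frac d2)$. Comparing with (4.3), we find $b=\tilde g\,c^\pm_\ell$, where

$$c^\pm_\ell(\omega)=p_\ell\,Q_{\Delta_\pm+\ell}(\omega,0)=B^\pm_\ell(\omega)\,\sin\frac{\pi(\Delta_\pm+\ell+i\omega)}{2}. \tag{4.8}$$

On the real axis $B_\ell^\pm$ is smooth, even and nowhere zero. The arguments of the two sines differ by $\pi\nu$. Therefore *$c_\ell^+$ and $c_\ell^-$ have no common real zero.*

Now integrate the time translates of a packet along the source,

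$$S_u(s)=q\int d\tau\;u\big(t(\tau)-s,\xi(\tau),\vec n(\tau)\big). \tag{4.9}$$

By (2.5) and (4.1) the integral converges absolutely, and $S_u$ is bounded and continuous. For a smooth compactly supported $\alpha(\omega)$, Fubini's theorem gives

$$\int ds\,\tilde\alpha(s)S_u(s)=q\int d\tau\int d\omega\;\alpha(\omega)\,b_u(\omega)\,e^{i\omega t}R_{\omega\ell}(\xi)Y(\vec n), \tag{4.10}$$

with the $\tau$ integral absolutely bounded by a constant times $\int|\tilde\alpha|\,ds$.

At every real frequency, one of the packets (4.4) has $b\neq0$. A partition of unity in $\omega$ then shows that the *multipoles*

$$M_Y(\omega)=q\int d\tau\;e^{i\omega t}R_{\omega\ell}(\xi)\,Y(\vec n) \tag{4.11}$$

are well defined distributions. Equation (4.10) says that for every packet

$$\tilde S_u=b_u\,M_Y. \tag{4.12}$$

For $u=\varphi_\pm$, the function $S_u$ is a smeared component of the hologram. Calling it $H^\pm_Y$, we have

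$$H_Y^\pm(s)=\int ds'\,d\vec e\;g(s'-s)\,Y(\vec e\,)\,h_\pm(s',\vec e\,),\qquad \tilde H^\pm_Y=\tilde g\,c^\pm_\ell\,M_Y. \tag{4.13}$$

Since $g$ is arbitrary and the $c^\pm_\ell$ have no common zero, the hologram determines all the multipoles once $P_+$ and $P_-$ are given.

### 4.2 The singular points

Take $Y=1$ and $\tilde g(0)=1$, and choose a sign for which $c_0(0)\ne0$. By (4.2), $\int ds\,\varphi(t-s,\xi)=c_0(0)R_{00}(\xi)$.

Consider instead the integral over $0\le s\le L$. It equals this value when $0\le t\le L$ and zero otherwise, up to an error which by (4.1) is at most $C'e^{\epsilon\xi}(e^{-\epsilon|t|}+e^{-\epsilon|t-L|})$. By (2.5) the integral of the error along the worldline is bounded independently of $L$. We obtain the sum rule

$$\int_0^Lds\,H(s)=q\,c_0(0)\int_{0\le t\le L}d\tau\,R_{00}(\xi)+O(1). \tag{4.14}$$

Since $R_{00}\ge1$ and the proper time is infinite, the right side diverges as $L\to\infty$. If the hologram were bounded near $P_+$ on the round sphere, it would be $O(e^{-\epsilon s})$ in the cylinder frame, and the left side would stay bounded. So the hologram is unbounded near $P_+$. The interval $[-L,0]$ gives the same conclusion at $P_-$.

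This proves the first statement of (A). In particular the hologram determines the unordered pair $\{P_+,P_-\}$.

### 4.3 The multipoles determine the source

Suppose that two sources in the same static patch have the same $M_Y$ for all $Y$. By (4.12) they have the same $S_u$ for every packet. We first show that their fields agree in the region outside both of them,

$$E=\{\,\xi>\max(\xi_1(t),\xi_2(t))\,\}. \tag{4.15}$$

We use the standard device of exchanging space and time in a two dimensional wave equation. The conclusion is akin to the timelike tube theorem [16].

Let $F=F_0(t,\xi)Y(\vec n)$, where $F_0$ is smooth and supported in $|t-t_0|+|\xi-\xi_0|<\delta$, with

$$\xi_0-\delta>\max(\xi_1(t_0),\xi_2(t_0)). \tag{4.16}$$

We construct two solutions of $(m^2-\nabla^2)u=F$.

The first is the advanced solution $u_A(X')=\int dX\,F(X)G_R(X,X')$. It is smooth on de Sitter space, and

$$\int dX\,F\,\Phi_j=q_j\int d\tau\,u_A(X_j(\tau)),\qquad j=1,2. \tag{4.17}$$

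It vanishes for large $U$, since $U$ cannot decrease along a future directed causal curve. In the static patch it is $O(V^{-\epsilon})$ for large $V$, since $Z$ then grows at least linearly in $V$. So $u_A$ obeys (4.1).

The second solution is obtained by evolving outwards. Put $u_S=r^{-(d-1)/2}\,\psi(t,\xi)\,Y(\vec n)$. The equation becomes

$$(\partial_\xi^2-\partial_t^2)\psi=\mathcal V\psi-\frac{r^{(d-1)/2}F_0}{\cosh^2\xi},\qquad \mathcal V=\frac{(\ell+\frac{d-1}2)(\ell+\frac{d-3}2)}{\sinh^2\xi}+\frac{\frac14-\nu^2}{\cosh^2\xi}. \tag{4.18}$$

We solve it with $\xi$ as the evolution variable and with $\psi=0$ for $\xi\le\xi_0-\delta$. By finite speed of propagation, $\psi$ is supported in the wedge

$$\xi\ge\xi_0-\delta+|t-t_0|. \tag{4.19}$$

At fixed $\xi$ this wedge has width at most $2\xi$. D'Alembert's formula therefore gives, for $\Psi(\xi)=\sup_t|\psi|$,

$$\Psi(\xi)\le C+\int_{\xi_0-\delta}^\xi d\xi'\;\xi'\,|\mathcal V(\xi')|\,\Psi(\xi').$$

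The potential decays exponentially, so $\Psi$ is bounded by Gronwall's inequality. Together with (4.19), this shows that $u_S$ obeys (4.1).

The difference $u=u_A-u_S$ is thus a packet. By (2.5) and (4.16), neither worldline enters the wedge (4.19), so $u_S$ vanishes on both. The right side of (4.17) is therefore $S_u(0)$, which is the same for the two sources. Since $F_0$ and $Y$ are arbitrary, $\Phi_1=\Phi_2$ in $E$.

Now suppose that the two positions differ at some time $t$, with $\xi_1(t)\ge\xi_2(t)$, say. Approach the first particle radially from within $E$. By Section 3.1, $\Phi_1$ diverges while $\Phi_2$ stays bounded, which is a contradiction. So the worldlines coincide, and (3.3) then gives $q_1=q_2$.

### 4.4 The two branches

Let two sources have the same hologram. By Section 4.2 they have the same pair of singular points. If they end at the same one, they lie in the same static patch. They then have the same multipoles by (4.13), and they coincide by Section 4.3.

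Suppose instead that they end at different points. The reflection (2.6) takes the second source into the static patch of the first. Let $M_Y$ be the multipoles of the first source and $M_Y'$ those of the reflected second source. Their holograms are related by $s\to-s$, so (4.13) gives

$$c^\pm_\ell(\omega)\,M_Y(\omega)=c^\pm_\ell(-\omega)\,M'_Y(-\omega). \tag{4.20}$$

We eliminate $M_Y'$ between these two equations. From (4.8),

$$c^-_\ell(\omega)c^+_\ell(-\omega)-c^+_\ell(\omega)c^-_\ell(-\omega)=i\,B^-_\ell(\omega)B^+_\ell(\omega)\,\sin\pi\nu\;\sinh\pi\omega. \tag{4.21}$$

The same combination $\sin\pi\nu\,\sinh\pi\omega$ occurs in the $dS_3$ mode matching of [11]. The other factors do not vanish, and so

$$\sinh(\pi\omega)\,M_Y(\omega)=0\qquad\text{for all }Y. \tag{4.22}$$

The only real zero of $\sinh\pi\omega$ is simple, so $M_Y\propto\delta(\omega)$. Translating a source by $t_0$ multiplies its multipoles by $e^{i\omega t_0}$, which leaves them unchanged. By Section 4.3 the first source coincides with all its time translates. It is therefore static.

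Its hologram is then independent of $s$, and so equals the hologram of the reflected second source. By the first case these two sources coincide. Hence the second source has the same charge as the first and moves on the other branch of the hyperbola.

Conversely, the hologram of a static source is independent of $s$, so it is shared by the reflected source. This completes the proof of (A).

## 5. Thermality from the hologram

### 5.1 Thermal worldlines

The two point function of the Euclidean vacuum is a positive multiple of

$$w(Z)={}_2F_1\Big(\Delta_-,\Delta_+;\frac{d+1}2;\frac{1+Z}2\Big). \tag{5.1}$$

This is analytic off the cut $[1,\infty)$. The series has positive coefficients, so $w$ is strictly increasing on $[-1,1)$, and it diverges as $Z\to1$. Along a worldline the two point function is $w(X(\tau)\cdot X(\tau')-i0)$ for $\tau>\tau'$.

The KMS condition at a finite nonzero temperature $T=1/\beta$ says that this is the boundary value, at $\sigma=\tau-\tau'$, of a function $\mathcal W(\sigma)$ which is analytic in $-\beta<\mathrm{Im}\,\sigma<0$ and obeys

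$$\mathcal W(\sigma)=\mathcal W(-i\beta-\sigma). \tag{5.2}$$

For a static worldline $Z=r^2+(1-r^2)\cosh(\sigma\cosh\xi)$, and (5.2) holds with

$$T=\frac{\cosh\xi}{2\pi}=\frac{\sqrt{1+a^2}}{2\pi}. \tag{5.3}$$

This is the known result [1,2]. We also need the converse. Its first step is the familiar link between stationary response and Killing orbits [3].

Assume the KMS condition. The function $w(Z-i0)$ is real analytic and not constant for $Z>1$, so its level sets are discrete. By continuity $X(\tau+\sigma)\cdot X(\tau)$ is then a function $Z(\sigma)$ of $\sigma$ alone.

The span of the vectors $X(\tau)$ contains a timelike vector, so it is nondegenerate. The shifts $X(\tau)\to X(\tau+\sigma)$ therefore extend to linear isometries of the span, and hence to a one parameter group of Lorentz transformations. This group preserves the worldline, so it fixes the rays $P_\pm$. It consequently acts as a boost in the $(X^0,X^1)$ plane combined with a rotation of $\vec X$, and

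$$Z(\sigma)=A^2\cosh\kappa\sigma+\sum_jr_j^2\cos\Omega_j\sigma,\qquad A^2+\sum_jr_j^2=1. \tag{5.4}$$

Near the origin $Z-1=\zeta(\sigma)^2/2$, where $\zeta$ is analytic, real on the real axis, and has $\zeta'(0)=1$. So $Z$ avoids the cut in a small lower half disc. There $\mathcal W(\sigma)=w(Z(\sigma))$, because the two sides have the same boundary values. Continuing down the imaginary axis, we get

$$\mathcal W(-iv)=w(f(v)),\qquad f(v)=A^2\cos\kappa v+\sum_jr_j^2\cosh\Omega_jv\;\ge-1, \tag{5.5}$$

as long as $v<\beta$ and $f$ stays below $1$. Since $\mathcal W$ is finite in the strip, $f$ cannot reach $1$ for $0<v<\beta$.

Now (5.2) and the monotonicity of $w$ give $f(v)=f(\beta-v)$. As $f$ is entire and even, it is periodic and hence bounded on the real axis. This forces $r_j\Omega_j=0$ for all $j$, so the worldline is static. Moreover $\beta$ must be the smallest period of $f$, which gives (5.3).

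### 5.2 The criterion

We can now prove (B). Section 5.1 shows that conditions 1 and 5 are equivalent. Condition 5 implies 2 by (2.3), and 2 implies 3 by means of the map $s\to-s$.

Suppose that 3 holds. The conformal map extends to an isometry of the bulk. This takes the source to one with the same hologram and a different endpoint, so 4 holds. Finally, 4 implies 5 by (A).

Thus invariance of a hologram under a single conformal map which exchanges its singular points forces invariance under the whole dilatation group fixing them.

### 5.3 The temperature

For a static source with acceleration $a$, (2.3) and (3.5) give in the cylinder frame

$$h=q\,(1+a^2)^{\frac{\Delta-1}2}\,Q_\Delta(0,a\cos\theta),\qquad\cos\theta=\vec n\cdot\vec e, \tag{5.6}$$

for either value of $\Delta$. By (4.7) and (4.8), its component along a harmonic $Y$ is $q\,c_\ell(0)R_{0\ell}(\xi)Y(\vec n)/\cosh\xi$. If $a\ne0$, at least one of $h_\pm$ therefore has a nonzero dipole moment, which singles out the axis $\pm\vec n$.

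A constant hologram is static by (B) and has no dipole moment, so it comes from a geodesic. Conversely, for a geodesic

$$\langle\mathcal O_\pm\rangle=\frac{q\,\Gamma(\frac d2-\Delta_\pm)\,\Gamma(\frac{\Delta_\pm}2)}{4\pi^{d/2}\,\Gamma(1-\frac{\Delta_\pm}2)}. \tag{5.7}$$

In the planar frame this is multiplied by $|\vec x|^{-\Delta_\pm}$. For $d=2$ and the lower sign, this is the profile found in [7].

On the equator $\theta=\pi/2$ the Laplacian of (5.6) reduces to $\partial_\theta^2h$. By (4.5) and (4.6),

$$\frac{\nabla^2h}{h}\bigg|_{\rm equator}=a^2\,\frac{Q_{\Delta+2}(0,0)}{Q_\Delta(0,0)}=-\Delta^2a^2, \tag{5.8}$$

provided $Q_\Delta(0,0)\neq0$, that is, provided $\Delta$ is not an even integer. The two dimensions differ by $2\nu$, so they cannot both be even. Combining (5.8) with (5.3) gives (1.2) and completes the proof of (C).

### 5.4 A single operator

Only $\langle\mathcal O_-\rangle$ was used in [7]. For imaginary $\nu$ this loses nothing, since $\langle\mathcal O_+\rangle$ is its complex conjugate.

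For real $\nu$ and non-integer $\Delta_-$, (4.8) shows that $c^-_\ell$ has no real zeros. The arguments of Sections 4.1–4.3 then need $\langle\mathcal O_-\rangle$ alone. It determines the two singular points, and it determines the source once the endpoint is specified.

If $\langle\mathcal O_-\rangle$ is independent of $s$, the source thus coincides with its time translates and is thermal. If it is constant on the cylinder, the dipole moment vanishes as well and the worldline is a geodesic.

For integer $\Delta_-$ the second operator is needed in (A) and (B). For example, the conformally coupled field in $dS_4$ has $\Delta_-=1$. The kernel $\delta(X\cdot P)$ is even in $X$, so every worldline has the same $\langle\mathcal O_-\rangle$ as its antipodal image.

### 5.5 Local conformal frames in $dS_3$

A two dimensional boundary has infinitely many local conformal transformations, and one might expect some of them to make other holograms constant. This does not happen.

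Take $d=2$ and $0<m<1$ as in [7], so that $0<\Delta_-<1$. The kernel in (3.5) is then nonnegative and $h_-/q>0$. Suppose that near each point of the cylinder there is a conformal coordinate $z$ in which $\langle\mathcal O_-\rangle$ is constant. In terms of $s+i\phi$, where $\phi$ is the angle on the cylinder, this means that locally

$$h_-/q={\rm const}\cdot|z'(s+i\phi)|^{\Delta_-}. \tag{5.9}$$

Hence $\log(h_-/q)$ is harmonic on the cylinder, and $h_-/q$ is subharmonic.

Take $Y=1$ in (4.13), with $g\ge0$ and $g\ge1$ on $[-1,1]$. Since $H^-_Y$ is bounded, the integrals of $h_-/q$ over unit discs are uniformly bounded. By the mean value inequality $h_-/q$ is bounded. Its logarithm lifts to a harmonic function on the plane which is bounded above, and is therefore constant. By Section 5.4 the worldline is a geodesic. This is the converse of the result of [7].

The weaker requirement used in anti-de Sitter space [6], that the hologram be independent of one coordinate in some conformal frame, does not imply thermality here. The hologram of a circular orbit with angular velocity $\Omega\neq0$ depends only on $\phi-\Omega s$. It meets this requirement after a rotation of the $(s,\phi)$ plane, yet by (B) the orbit is not thermal.

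## 6. Conclusions

The late time one point functions of a point source decide whether an observer travelling with it is exactly thermal, and if so at what temperature. They determine every non-thermal worldline uniquely. For a thermal worldline they leave a twofold ambiguity, between the observer and its mirror image in the opposite static patch.

We have treated a free field on a fixed background with a prescribed source. The retarded hologram does not depend on the quantum state. The Euclidean vacuum enters through the definition of thermality in Section 5.1, and our criterion does not single it out among the invariant states discussed in [10].

Two questions within this setting remain open. We have not treated integer $\nu$, where (3.4) contains logarithms. Also, for real $\nu$ and non-integer $\Delta_-$, we have shown that at most two sources share the same $\langle\mathcal O_-\rangle$. Our proof that such a pair is uniformly accelerated assumes that they share $\langle\mathcal O_+\rangle$ too, and we do not know whether this assumption can be dropped.
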